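\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\FF{\mathbb F}
\def\TT{\mathbb T}
\def\Zhat{\widehat{\ZZ}}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cP{\mathcal P}
\def\gp{\mathfrak p}
\def\gm{\mathfrak m}
\def\smallmat#1{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sl}{SL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thme}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Modular symbols of arbitrary denominator\\ and Mazur--Tate elements}
\author{Claude}
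\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every sufficiently large integer $q$, the modular symbols
of exact denominator $q$ generate the non-Eisenstein part of the homology of
$X_1(N)$ as a Hecke module. Nothing is assumed about the factorization of $q$,
and the threshold depends only on $N$. Hence, apart from finitely many, the
Mazur--Tate elements of an elliptic curve $E$ are divisible by no prime $p$
for which $E[p]$ is absolutely irreducible. For a fixed prime we obtain the
corresponding statement in every weight.
\end{abstract}
{\renewcommand\abstractname{R\'esum\'e}
\begin{abstract}
Pour tout entier $q$ assez grand, quelle que soit sa factorisation, les symboles
modulaires de d\'enominateur $q$ engendrent, comme module de Hecke, la partie
non Eisenstein de l'homologie de $X_1(N)$. On en d\'eduit l'invariant $\mu$ de
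tous les \'el\'ements de Mazur--Tate d'une forme r\'esiduellement absolument
irr\'eductible, \`a un nombre fini d'exceptions pr\`es.
\end{abstract}}

This note is about how much of a modular symbol can be seen at one denominator.
In \cite{BPR}, Bernardi and Perrin-Riou compute the Petersson product of modular
symbols on the arcs of a Farey symbol, and use it to separate cuspidal symbols
from boundary symbols. These arcs generate the homology, but they involve many
denominators. A Mazur--Tate element \cite{MT}, and therefore a twisted $L$-value
or an approximation to a $p$-adic $L$-function, uses only the fractions $a/q$
with $q$ fixed. One would like to know that these values are not all divisible
by $p$, unless a congruence with a boundary symbol forces it.

Stevens \cite{stevens} and Ash and Stevens \cite{AS} obtain nonvanishing modulo
$p$ by letting $q$ vary. Kim and Sun \cite{KS} study the denominators that are
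powers of one prime, with Greenberg's conjecture $\mu=0$ in view. A generation
theorem for a set of primes $q$ of density one is given in \cite{BBB}. Mazur and
Rubin expect equidistribution modulo $p$ as $q$ tends to infinity through all
integers (see \cite[\S1.3]{HY}); this is known on average over $q$
(\cite{LS}, \cite{CN}). The work closest to ours is that of He and Yan
\cite{HY}. For fixed primes $\ell$ and $p$, they show that the symbols of
denominator $\ell^n$ take every admissible value modulo $p$ once $n$ is large in
terms of the level, $\ell$ and $p$. We treat all integers $q$ and all primes $p$
at the same time.

Here is an outline; the notation is explained in the text. Let $\Phi$ be a
modular symbol for $\Gamma_1(N)$, with values in a field, that is an eigenvector
of the Hecke operators prime to $N$. Call $q\geq 1$ \textsl{exceptional} for
$\Phi$ if $\Phi(\{\infty,a/q\})$ has the same value for all $a$ prime to $q$.

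\begin{thme}
For each $N$ there is an integer $q_0(N)$ such that no $q\geq q_0(N)$ is
exceptional for any non-Eisenstein eigensymbol of level $N$, over any field.
For $q\geq q_0(N)$, the symbols $\{a/q,a'/q\}$ with $a,a'$ prime to $q$ generate,
as a Hecke module, the localization of the homology of $X_1(N)$ at every
non-Eisenstein maximal ideal.
\end{thme}

The integer $q_0(N)$ comes from a compactness argument. The statement behind it
is effective.

\begin{thme}
Let $\alpha>0$. There is an effectively computable integer
$M=\exp(O_\alpha(N^\alpha))$ such that a non-Eisenstein eigensymbol of level $N$
has at most one exceptional integer in each class modulo $M$.
\end{thme}

Let $F$ be a newform of weight $k\geq2$, let $[x]^\pm$ be its algebraic modular
symbols at $s=1$, and let $\theta_q^\pm=\sum_a[a/q]^\pm\sigma_a$ be its
Mazur--Tate elements in the group ring of $(\ZZ/q\ZZ)^*$.

\begin{thme}
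Let $\gp$ be a prime of the coefficient field at which the residual
representation of $F$ is absolutely irreducible. For all but finitely many $q$,
$$\mu_\gp(\theta_q^\pm)=\min_{x\in\QQ}v_\gp([x]^\pm)\ .$$
If $k=2$, the same finite set of $q$ can be used for every such $\gp$.
\end{thme}

The first part collects what we need about the translates of a symbol. It rests
on the congruence subgroup property, used as in Ribet's proof of Ihara's lemma
\cite{ribet}. Differences of translates also play a central role in \cite{HY}.

In the second part, we rewrite the condition that $q$ be exceptional as a family
of two-term relations that make sense when $q$ is a profinite integer. We then
compare two profinitely close exceptional integers at the first prime $r$ where
they differ. This eliminates one of the two terms, and leaves a nonzero modular
symbol that is constant on too many cusps. Arbitrary $q$ brings two
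difficulties. The prime $r$ may divide one of the integers and not the other;
no two relations then share the term to be eliminated, and we have to sum over a
Hecke orbit. The integers may also be divisible by all small primes, so the
relations must be allowed to involve denominators with common factors.

The results fall short of the conjectures that motivate them in several ways.
We do not prove equidistribution. We do not control the image of
$\theta_{p^n}^\pm$ in a prescribed Teichm\"uller branch, so Greenberg's
conjecture does not follow; for elliptic curves, the analytic form of that
conjecture is known for $p=2,3$ \cite{HY} and for $p$ large in terms of the
curve \cite{GZ}. We obtain generation over the Hecke algebra and not over $\ZZ$,
and we have no effective bound for $q_0(N)$.

The appendix contains the estimates used, on generators of $\Gamma_1(L)$ and on
products of primes. They are proved by classical methods.

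\tableofcontents

\section{Eigensymbols and boundary symbols}

\subsection{Modular symbols and Hecke operators}

We follow the notation of \cite{BPR}: $\Delta_0$ is the group of divisors of
degree $0$ on $\PP^1(\QQ)$, and $\{x,y\}=\{y\}-\{x\}$. Let $K$ be a field. If
$\Phi\in\Hom(\Delta_0,K)$ is invariant under translation by $1$, it is
determined by the function
$$\phi:\QQ/\ZZ\to K,\qquad \phi(x)=\Phi(\{\infty,x\})\ .$$
The function attached to a symbol $\Psi$ is likewise written $\psi$. The order
of an element of $\QQ/\ZZ$ is its denominator.

\begin{defn}
An \textsl{eigensymbol of level $N$} is a nonzero $\Phi\in\Hom(\Delta_0,K)$ for
which there are a character $\varepsilon:(\ZZ/N\ZZ)^*\to K^*$ and elements
$a_\ell\in K$ such that
$$\Phi(\gamma D)=\varepsilon(d)\Phi(D)\quad\text{for }
\gamma=\smallmat{a&b\\c&d}\in\Gamma_0(N),\ D\in\Delta_0,$$
and, for every prime $\ell\nmid N$,
\begin{equation}\label{hecke}
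a_\ell\,\phi(x)=\sum_{j\bmod \ell}\phi\Big(\frac{x+j}{\ell}\Big)
+\varepsilon(\ell)\phi(\ell x)\ .
\end{equation}
It is \textsl{Eisenstein} if there is a multiple $N'$ of $N$ such that
$a_\ell=1+\ell$ for all primes $\ell\equiv1\bmod N'$. An integer $q\geq1$ is
\textsl{exceptional} for $\Phi$ if $\phi$ is constant on the elements of
order $q$.
\end{defn}

Let $H$ be the group of coinvariants of $\Delta_0$ under $\Gamma_1(N)$. It is
finitely generated \cite{manin}. For $N\geq4$ it is the homology of $X_1(N)$
relative to the cusps. Let $\TT$ be the ring of endomorphisms of $H$ generated
by the diamond operators and by the $T_\ell$ for $\ell\nmid N$. A maximal ideal
$\gm$ of $\TT$ is \textsl{Eisenstein} if it contains $T_\ell-1-\ell$ for all
primes $\ell$ congruent to $1$ modulo some multiple of $N$. A nonzero
$\TT$-linear map $H\to\TT/\gm$ is an eigensymbol, and it is Eisenstein exactly
when $\gm$ is.

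Suppose that $\Psi\in\Hom(\Delta_0,K)$ is invariant under a group $\Gamma$. Then
$\gamma\mapsto\Psi(\{x,\gamma x\})$ is a homomorphism $\Gamma\to K$ that does
not depend on $x\in\PP^1(\QQ)$. It therefore vanishes on every element that
fixes a cusp. We call $\Psi$ a \textsl{boundary symbol} if this homomorphism is
defined and zero on some congruence subgroup.

\begin{rem}
When $q$ is prime to $N$, the reduced fractions $a/q$ are all equivalent under
$\Gamma_1(N)$. So every such $q$ is exceptional for an eigensymbol that comes
from a function on the cusps of $X_1(N)$. Eisenstein symbols must therefore be
excluded from the theorems.
\end{rem}

\subsection{Translates of an eigensymbol}

Write $e_t$ for the element of the group ring $\ZZ[\QQ/\ZZ]$ given by $t$. For
$P=\sum n_te_t$, let $P\Phi$ be the symbol whose function is
$(P\phi)(x)=\sum n_t\phi(x+t)$. We have
$$\begin{pmatrix}1&t\\0&1\end{pmatrix}
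\begin{pmatrix}a&b\\c&d\end{pmatrix}
\begin{pmatrix}1&-t\\0&1\end{pmatrix}
=\begin{pmatrix}a+tc&b+t(d-a)-t^2c\\c&d-tc\end{pmatrix}.$$
Hence, if $\Phi$ has level $N$ and $P$ is supported on $\frac1n\ZZ/\ZZ$, the
symbol $P\Phi$ is invariant under $\Gamma_1(Nn^2)$.

In the rest of this subsection, $\Phi$ is a non-Eisenstein eigensymbol of
level $N$.

\begin{lem}\label{boundary}
If $\Psi=P\Phi$ is a boundary symbol, then $\Psi=0$.
\end{lem}

\begin{proof}
Choose a multiple $N'$ of $N$ that kills the support of $P$ and such that $\psi$
takes equal values at $\Gamma(N')$-equivalent rationals. Choose a prime
$\ell\equiv1\bmod N'$ with $a_\ell\neq1+\ell$. We have $\varepsilon(\ell)=1$,
and $\ell t=t$ on the support of $P$. So \eqref{hecke} gives
$$a_\ell\,\psi(x)=\sum_{j\bmod\ell}\psi\Big(\frac{x+jN'}{\ell}\Big)+\psi(\ell x)\ .$$
Write $x=n/c$ in lowest terms. Each of the vectors $(n+jN'c,\ell c)$ and
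$(\ell n,c)$ is $1$ or $\ell$ times a primitive vector, and that primitive
vector is congruent to $(n,c)$ modulo $N'$. The $\ell+1$ cusps on the right are
thus $\Gamma(N')$-equivalent to $x$, and $(a_\ell-1-\ell)\psi(x)=0$.
\end{proof}

The next lemma is a form of Ihara's lemma (compare \cite[\S4]{ribet}). We use
the following theorem of Mennicke \cite{mennicke} and Serre \cite{serre}: for
$r$ prime, every subgroup of finite index of $\Sl_2(\ZZ[1/r])$ is a congruence
subgroup and has finite abelianization.

\begin{lem}\label{ihara}
Let $r\nmid N$ be a prime. Then $\phi$ is not invariant under translation
by $1/r$.
\end{lem}

\begin{proof}
Let $\widetilde\Gamma$ be the group of matrices of $\Sl_2(\ZZ[1/r])$ that are
congruent to $\smallmat{1&*\\0&1}$ modulo $N$. It is dense in $\Sl_2(\QQ_r)$.
By \cite[II.1.4]{trees}, it is generated by the stabilizers of two adjacent
vertices of the tree, namely $\Gamma=\Gamma_1(N)$ and $\Gamma'=g\Gamma g^{-1}$
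with $g=\smallmat{1&0\\0&r}$. The group $\Gamma\cap\Gamma'$ is a maximal
subgroup of $\Gamma'$, because it is the inverse image of a Borel subgroup of
$\Sl_2(\FF_r)$. The matrix $\smallmat{1&1/r\\0&1}$ lies in $\Gamma'$ and not in
$\Gamma$. So this matrix and $\Gamma$ generate $\widetilde\Gamma$.

If $\phi$ were invariant under translation by $1/r$, then $\Phi$ would be
invariant under $\widetilde\Gamma$. The homomorphism
$\gamma\mapsto\Phi(\{\infty,\gamma\infty\})$ would vanish on the commutator
subgroup of $\widetilde\Gamma$, which is a congruence subgroup. Then $\Phi$
would be a boundary symbol, contrary to Lemma \ref{boundary}.
\end{proof}

\subsection{Ample sets of denominators}

We shall need to recognize a boundary symbol from its values at a restricted set
of denominators.

\begin{defn}\label{ample}
Let $L\geq2$. A set $\cC$ of positive integers is \textsl{ample for $L$} if it
is contained in one class $z\in(\ZZ/L\ZZ)^*$ and has the following property.
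For all coprime integers $n$ and $\delta$ with $\delta\equiv z\bmod L$ and
$|\delta|\leq32L^5$, there is an integer $e$ such that $nLe\equiv-1\bmod\delta$
and $\cC$ meets $\delta+Le\ZZ$.
\end{defn}

\begin{lem}\label{extension}
Let $\Psi\in\Hom_{\Gamma_1(L)}(\Delta_0,K)$ and let $\cC$ be ample for $L$. If
$\psi$ takes one and the same value $\kappa$ on all elements whose order belongs
to $\cC$, then $\Psi$ is a boundary symbol.
\end{lem}

\begin{proof}
Take $n$, $\delta$, $e$ as in the definition, and $t\in\ZZ$ with
$\delta+Let\in\cC$. The matrix
$$\sigma=\begin{pmatrix}(1+nLe)/\delta&n\\Le&\delta\end{pmatrix}$$
belongs to $\Gamma_0(L)$. The element $\sigma\smallmat{1&t\\0&1}\sigma^{-1}$ of
$\Gamma_1(L)$ fixes a cusp. It sends $\sigma(0)=n/\delta$ to $\sigma(t)$, whose
denominator is $\delta+Let$. Hence $\psi(n/\delta)=\kappa$.

Represent $z$ by an integer between $1$ and $L$, and put $x=1/z$. By Lemma
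\ref{generators}, $\Gamma_1(L)$ is generated by matrices
$\gamma=\smallmat{a&b\\c&d}$ whose entries are at most $16L^4$ in absolute
value. For such a $\gamma$, both $x$ and $\gamma x=(a+bz)/(c+dz)$ are among the
fractions $n/\delta$ just considered. So $\Psi(\{x,\gamma x\})=0$ on a set of
generators, and hence on all of $\Gamma_1(L)$.
\end{proof}

\section{Exceptional denominators}

Until the end of \S\ref{sub:construction}, $\Phi$ is a non-Eisenstein
eigensymbol of level $N$.

\subsection{Profinite denominators}

The group $\QQ/\ZZ=\bigoplus_\ell\QQ_\ell/\ZZ_\ell$ is a $\Zhat$-module. So
$u/n\in\QQ/\ZZ$ is defined for $u\in\Zhat$ and $n\geq1$, and it depends only on
$u$ modulo $n$.

\begin{defn}
Let $u\in\Zhat$. A \textsl{$u$-pair} is a pair $(x,x')$ of elements of
$\QQ/\ZZ$, of orders $c$ and $m$, such that
$$N\mid c\qquad\text{and}\qquad x'-x=\frac{u}{cm}\ .$$
When the order $c$ of $x$ is divisible by $N$, we write $\nu(x)\in(\ZZ/N\ZZ)^*$
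for the class of the numerator $cx$. We say that $u$ is \textsl{degenerate} for
$\Phi$ if, on the set of $u$-pairs, $\phi(x')-\phi(x)$ depends only on $\nu(x)$.
\end{defn}

We do not require $c$ and $m$ to be coprime.

\begin{lem}\label{exceptional}
An exceptional integer $q$ is degenerate.
\end{lem}

\begin{proof}
Lift a $q$-pair to reduced fractions $x=n/c$ and $x'=n'/m$ whose difference is
exactly $q/(cm)$. Thus $cn'-nm=q$. Choose
$\gamma=\smallmat{n&b\\c&d}\in\Gamma_0(N)$. Then $\gamma^{-1}x=\infty$, and
$\gamma^{-1}$ sends the primitive column vector $(n',m)$ to $(dn'-bm,-q)$. So
$\gamma^{-1}x'$ has order $q$, and
$$\phi(x')-\phi(x)=\varepsilon(\nu(x))^{-1}\phi(\gamma^{-1}x')\ .\qedhere$$
\end{proof}

Let $\ell$ be a prime and $w\in\ZZ_\ell^*$. A \textsl{local pair of type $(i,j)$
for $(u,w)$} is a pair $(s,s')$ of elements of $\QQ_\ell/\ZZ_\ell$, of orders
$\ell^i$ and $\ell^j$, such that
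$$s'-s=\frac{u}{w\ell^{i+j}}\ .$$
This condition depends only on $u$ and $w$ modulo $\ell^{i+j}$. Let $x$ and $x'$
have orders $c$ and $m$, with $N\mid c$. They form a $u$-pair if and only if,
for every $\ell$, their $\ell$-components form a local pair for $(u,w_\ell)$,
where $w_\ell$ is the part of $cm$ prime to $\ell$.

\begin{lem}\label{local}
Let $i\geq1$, let $v=v_\ell(u)\leq\infty$, and put
$$j=\begin{cases}v&\text{if $v<i$,}\\ i+1&\text{if $v=i$,}\\ i&\text{if $v>i$.}\end{cases}$$
For every $w$ there is a local pair $(s,s')$ of type $(i,j)$ for $(u,w)$. If
$v\geq i$, any element of order $\ell^i$ can be taken for $s$. In all cases
$i+j\leq3i$.
\end{lem}

\begin{proof}
Put $y=u/(w\ell^{i+j})$. If $v<i$, then $y$ has order $\ell^i$; take any $s'$ of
order $\ell^v$, and $s=s'-y$. If $v=i$, then $y$ has order $\ell^{i+1}$. If
$v>i$, its order is less than $\ell^i$. In these two cases $s'=s+y$ has order
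$\ell^j$ for every $s$ of order $\ell^i$.
\end{proof}

\subsection{Comparison of two denominators at one prime}

Let $u$ and $\tilde u$ be degenerate. Let $r\nmid N$ be an odd prime such that
$u\not\equiv\tilde u\bmod r^3$. Given an integer $E\geq0$, call a pair $(X,X')$
of elements of $\QQ/\ZZ$ \textsl{admissible} if their orders $c$ and $m$ are
prime to $r$, if $N\mid c$, and if
\begin{equation}\label{admissible}
r^E(X'-X)=\frac u{cm}=\frac{\tilde u}{cm}\ .
\end{equation}
Let $(X,X')$ be admissible, and let $(s,s')$ be a local pair at $r$, of type
$(i,j)$ for $(u,cm)$, with $i+j\leq E$. Looking at each component, we see that
\begin{equation}\label{gluing}
\big(r^{E-i-j}X+s,\ r^{E-i-j}X'+s'\big)
\end{equation}
is a $u$-pair. The value of $\nu$ on its first member is $r^{E-j}\nu(X)$. The
same holds with $\tilde u$ in place of $u$.

\begin{prop}\label{elimination}
There is an integer $E\leq5$ such that, for every $w\in(\ZZ/r^5\ZZ)^*$, there is
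an element $P_w$ of $\ZZ[r^{-3}\ZZ/\ZZ]$ with the following properties.
\begin{enumerate}
\item On the set of admissible pairs $(X,X')$ with $cm\equiv w\bmod r^5$, the
value $(P_w\phi)(X)$ depends only on $\nu(X)$.
\item $P_w\Phi\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $w$. For two functions of such a pair $(X,X')$, write $A\doteq B$ if $A-B$
depends only on $\nu(X)$. Fractions with denominator $wr^n$ are taken in
$\QQ_r/\ZZ_r\subset\QQ/\ZZ$. By symmetry we may assume
$v=v_r(\tilde u)\leq v_r(u)$. Then $v\leq2$.

\smallskip
\textsl{First case: $v_r(u)=v$.} Put $E=3+v$. Choose $s'$ of order $r^v$ and set
\begin{equation}\label{twos}
s=s'-\frac u{wr^E},\qquad\tilde s=s'-\frac{\tilde u}{wr^E}\ .
\end{equation}
These two elements have order $r^3$, and they are distinct because
$r^3\nmid u-\tilde u$. So $(s,s')$ and $(\tilde s,s')$ are local pairs of type
$(3,v)$, for $(u,w)$ and $(\tilde u,w)$ respectively. By \eqref{gluing},
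$$\phi(X+s)\doteq\phi(X'+s')\doteq\phi(X+\tilde s)\ .$$
Take $P_w=e_s-e_{\tilde s}$. If $P_w\Phi$ were zero, $\phi$ would be invariant
under translation by $s-\tilde s$, and so by its multiple $1/r$. Lemma
\ref{ihara} rules this out.

\smallskip
\textsl{Second case: $1\leq v<v_r(u)$.} Put $E=2v$ and $s'=-\tilde u/(wr^E)$,
and define $s$ and $\tilde s$ by \eqref{twos}. The element $s'$ has order $r^v$.
So has $\tilde s=2s'$, since $r$ is odd. So has $s$, since $u/(wr^E)$ has order
less than $r^v$. Finally, $s-\tilde s$ has order $r^v$ and is nonzero. We
conclude as in the first case, with local pairs of type $(v,v)$.

\smallskip
\textsl{Third case: $0=v<v_r(u)$.} Put $E=3$ if $v_r(u)=1$, and $E=2$ otherwise.
Set
$$\tau=\frac u{wr^E},\qquad\sigma=\frac{\tilde u}{wr^E},\qquad
\phi_1(y)=\sum_{t\text{ of order }r}\phi(y+t)\ .$$
The element $\sigma$ has order $r^E$. The element $\tau$ has order $r^2$ if
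$E=3$, and is zero if $E=2$.

For each $t$ of order $r$, the pair $(t-\tau,t)$ is a local pair of type
$(E-1,1)$ for $(u,w)$. Hence $\phi(X'+t)\doteq\phi(X+t-\tau)$. Summing over $t$
gives
\begin{equation}\label{fromu}
\phi_1(X')\doteq\phi_1(X-\tau)\ .
\end{equation}
For $n=0,1,2$, the pair $(-r^n\sigma,0)$ is a local pair of type $(E-n,0)$ for
$(\tilde u,w)$. Hence
\begin{equation}\label{fromutilde}
\phi(r^nX')\doteq\phi\big(r^n(X-\sigma)\big)\qquad(n=0,1,2)\ .
\end{equation}
Now \eqref{hecke}, applied at the prime $r$ to $x=ry$, reads
$$\phi_1(y)=a_r\phi(ry)-\varepsilon(r)\phi(r^2y)-\phi(y)\ .$$
So \eqref{fromutilde} implies $\phi_1(X')\doteq\phi_1(X-\sigma)$. Together with
\eqref{fromu}, this proves the first property for
$$P_w=(e_{-\tau}-e_{-\sigma})\sum_{t\text{ of order }r}e_t\ .$$
If $P_w\Phi$ were zero, $\phi_1$ would be invariant under translation by
$\sigma-\tau\neq0$, and so by $1/r$. But $\phi+\phi_1$ is invariant under
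translation by $1/r$. Then $\phi$ would be invariant too, contrary to Lemma
\ref{ihara}.
\end{proof}

\subsection{Construction of admissible pairs}\label{sub:construction}

Fix $\alpha>0$. Let $C_\alpha\geq3$ be large enough for the estimates below; it
is effective and depends only on $\alpha$. Put
$$M=N^3\prod_{\ell<C_\alpha N^\alpha}\ell^3=\exp\big(O_\alpha(N^\alpha)\big),$$
the product being over primes.

\begin{prop}\label{key}
Let $u$ and $\tilde u$ be degenerate for $\Phi$. If $u\equiv\tilde u\bmod M$,
then $u\equiv\tilde u\bmod\ell^3$ for every prime $\ell\nmid N$.
\end{prop}

\begin{proof}
Suppose not, and let $r$ be the least prime not dividing $N$ such that
$u\not\equiv\tilde u\bmod r^3$. Then $r\geq C_\alpha N^\alpha$. Let $E$ be given
by Proposition \ref{elimination}, and put
$$L=N^3r^6\leq r^A,\qquad A=6+3/\alpha\ .$$

\textsl{Choice of the denominators.} At least $r/(2\log r)$ primes $\ell<r$ do
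not divide $N$. For all of them $u\equiv\tilde u\bmod\ell^3$. On at least a
third of them, $\min(v_\ell(u),2)$ takes the same value $v\in\{0,1,2\}$. From
these we choose two disjoint sets $\cP_1$ and $\cP_2$, each with at least
$r/(13\log r)$ elements.

Let $h=h'(A)$ be the integer of Corollary \ref{existample}. Apply Lemma
\ref{products} to $L$ and $\cP_2$, with exponent $\max(A,h)$. We get a class
$z_2$ modulo $L$ and a set $\cE_2$ of at most $\sqrt r$ primes. Then apply
Corollary \ref{existample} to $\cP_1-\cE_2$. We get a set $\cC$, ample for $L$,
whose elements are products of $h$ distinct primes of $\cP_1-\cE_2$. In
particular they are all congruent modulo $L$.

For $\ell\mid N$, let $j_\ell$ be the integer that Lemma \ref{local} attaches to
$u$ and $i=v_\ell(N)$. Put $m_N=\prod_{\ell\mid N}\ell^{j_\ell}$.

Let $n\in\cC$ and let $\xi\in\QQ/\ZZ$ be \emph{any} element of order $n$. We
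define an integer $m'$ as follows.
\begin{itemize}
\item If $v=2$, put $m'=n$.
\item If $v=1$, put $m'=n^2$.
\item If $v=0$, let $m'$ be a product of distinct primes of $\cP_2$ such that
\begin{equation}\label{choicem}
m'\equiv z_2\bmod L,\qquad r^ENm_N\,m'\cdot(n\xi)\equiv-u\bmod n\ .
\end{equation}
It exists by Lemma \ref{products}. Indeed $u$, $n\xi$ and $r^ENm_N$ are units
modulo $n$, and $n\leq r^h$ is prime to $L$ and has no prime factor in
$\cP_2\cup\cE_2$.
\end{itemize}
Put $c=Nn$ and $m=m_Nm'$. In each case, the class of $nm'$ modulo $L$ does not
depend on $n$ or $\xi$. So neither does the class $w$ of $cm$ modulo $r^5$.
Moreover $Nm_N$ divides $N^3$, and $v_\ell(nm')\leq3$ for all $\ell$. Hence
$u\equiv\tilde u\bmod cm$.

\smallskip
\textsl{Choice of the numerators.} We look for an admissible pair $(X,X')$ of
orders $c$ and $m$. The second equality in \eqref{admissible} has just been
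checked. The first says that, for every $\ell\neq r$, the $\ell$-components form
a local pair of type $(v_\ell(c),v_\ell(m))$ for $(u,r^Ew_\ell)$. We choose
these components one prime at a time.
\begin{itemize}
\item If $\ell\mid N$, the class of $w_\ell$ modulo $\ell^{3v_\ell(N)}$ does not
depend on $n$ or $\xi$. Lemma \ref{local} provides a local pair, and we use the
same one for all $n$ and $\xi$.
\item If $\ell\mid n$ and $v\geq1$, Lemma \ref{local} with $i=1$ provides a
local pair whose first member is $\xi_\ell$.
\item If $\ell\mid n$ and $v=0$, then $(\xi_\ell,0)$ is a local pair, by
\eqref{choicem}.
\item If $\ell\mid m'$ and $v=0$, we take $(0,u/(r^Ecm))$, which has type
$(0,1)$.
\item At all other primes we take $(0,0)$.
\end{itemize}
We obtain an admissible pair with $X=X_N+\xi$, where $X_N\in\frac1N\ZZ/\ZZ$ does
not depend on $n$ or $\xi$. The class $\nu(X)=n\cdot(NX_N)$ modulo $N$ does not
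depend on them either.

\smallskip
\textsl{Conclusion.} Let $\Psi=e_{X_N}P_w\Phi$. The element $e_{X_N}P_w$ is
supported on $\frac1{Nr^3}\ZZ/\ZZ$, so $\Psi$ is invariant under $\Gamma_1(L)$.
By the first assertion of Proposition \ref{elimination},
$\psi(\xi)=(P_w\phi)(X_N+\xi)$ has the same value for all $\xi$ whose order lies
in $\cC$. By Lemma \ref{extension}, $\Psi$ is a boundary symbol, and by Lemma
\ref{boundary} it is zero. This contradicts the second assertion of Proposition
\ref{elimination}.
\end{proof}

\subsection{Finiteness}

\begin{thm}\label{effective}
A non-Eisenstein eigensymbol of level $N$ has at most one exceptional integer in
each class modulo $M$.
\end{thm}

\begin{proof}
By Lemma \ref{exceptional} and Proposition \ref{key}, the difference of two such
integers is divisible by every prime not dividing $N$.
\end{proof}

Since $1$ is always exceptional, no other integer $q\equiv1\bmod M$ can be.
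Theorem \ref{effective} still allows the exceptional integers to grow with the
characteristic of $K$. Profinite denominators let us exclude this.

\begin{thm}\label{uniform}
There is an integer $q_0(N)$ such that no $q\geq q_0(N)$ is exceptional for any
non-Eisenstein eigensymbol of level $N$, over any field.
\end{thm}

\begin{proof}
For $x,x'\in\QQ/\ZZ$, the class $\{x,x'\}=\{\infty,x'\}-\{\infty,x\}$ is well
defined in $H$. For $u\in\Zhat$, let $B(u)$ be the subgroup of $H$ generated by
the elements $\{x,x'\}-\{y,y'\}$, where $(x,x')$ and $(y,y')$ are $u$-pairs with
$\nu(x)=\nu(y)$. Then $u$ is degenerate for $\Phi$ exactly when $\Phi$ vanishes
on $B(u)$.

Since $H$ is finitely generated, finitely many of these elements generate
$B(u)$. For a given pair, being a $u$-pair is a congruence condition on $u$.
Hence
\begin{equation}\label{semicontinuity}
B(u')\supset B(u)\quad\text{for all $u'$ in a neighbourhood of $u$.}
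\end{equation}

Suppose that there are distinct integers $q_1,q_2,\dots$ and non-Eisenstein
eigensymbols $\Phi_j$ of level $N$, over fields $K_j$, such that $q_j$ is
exceptional for $\Phi_j$. After passing to a subsequence, $q_j$ tends to some
$u$ in $\Zhat$. For large $j$ we have $q_j\equiv u\bmod M$. By Lemma
\ref{exceptional} and \eqref{semicontinuity}, both $q_j$ and $u$ are degenerate
for $\Phi_j$ when $j$ is large. Proposition \ref{key} then gives
$q_j\equiv u\bmod\ell^3$ for all $\ell\nmid N$. So the $q_j$ are equal from some
point on, a contradiction.
\end{proof}

\begin{cor}
Let $q\geq q_0(N)$ and let $\gm$ be a non-Eisenstein maximal ideal of $\TT$. The
classes $\{a/q,a'/q\}$, for $a$ and $a'$ prime to $q$, generate the
$\TT_\gm$-module $H_\gm$.
\end{cor}

\begin{proof}
Otherwise Nakayama's lemma gives a nonzero $\TT$-linear map $H\to\TT/\gm$ that
kills these classes. It is a non-Eisenstein eigensymbol for which $q$ is
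exceptional.
\end{proof}

\subsection{Mazur--Tate elements}

Let $F$ be a newform of weight $k\geq2$, level $N$ and character $\varepsilon$,
with coefficient field $K_F$. By \cite{shimura}, there are periods
$\Omega^\pm\in\CC^*$ such that the numbers
$$I^\pm(\{x,y\},Q)=\frac1{\Omega^\pm}\Big(\int_x^yF(z)Q(z)\,dz
\pm\int_{-x}^{-y}F(z)Q(-z)\,dz\Big),$$
for $x,y\in\PP^1(\QQ)$ and $Q\in\ZZ[z]$ of degree at most $k-2$, generate a
nonzero finitely generated subgroup of $K_F$. Put
$$[x]^\pm=I^\pm(\{\infty,x\},1),\qquad
\theta_q^\pm=\sum_{a\in(\ZZ/q\ZZ)^*}[a/q]^\pm\,\sigma_a\ \in K_F[(\ZZ/q\ZZ)^*]\ .$$
For a prime $\gp$ of $K_F$, let $\mu_\gp(\theta_q^\pm)$ be the least valuation
of a coefficient of $\theta_q^\pm$. It is at least
$\mu^\pm_\gp=\min_xv_\gp([x]^\pm)$. This lower bound is the invariant
$\mu_{\min}$ of Pollack and Weston \cite{PW}.

\begin{thm}\label{mazurtate}
Assume that the residual representation $\bar\rho$ of $F$ at $\gp$ is absolutely
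irreducible. For all but finitely many $q$, there are $a$ and $a'$ prime to $q$
such that
$$v_\gp\big([a/q]^\pm-[a'/q]^\pm\big)=\mu_\gp^\pm\ .$$
In particular $\mu_\gp(\theta_q^\pm)=\mu_\gp^\pm$. If $k=2$, this holds for all
$q\geq q_0(N)$.
\end{thm}

\begin{proof}
Let $p$ be the residue characteristic and $\varpi$ a uniformizer at $\gp$. Scale
$\Omega^\pm$ so that $I^\pm$ is $\gp$-integral. A change of variable gives
\begin{equation}\label{weightk}
I^\pm(\gamma D,1)=\varepsilon(d)\,I^\pm\big(D,(cz+d)^{k-2}\big)
\qquad\text{for }\gamma=\smallmat{a&b\\c&d}\in\Gamma_0(N)\ .
\end{equation}
The polynomials $(cz+d)^{k-2}$ span, over $\QQ$, all polynomials of degree at
most $k-2$. So $I^\pm(\cdot,1)$ is not zero, and $\mu=\mu^\pm_\gp$ is finite.
Let $\Phi$ be the reduction of $\varpi^{-\mu}I^\pm(\cdot,1)$ modulo $\gp$.

Put $N_1=N$ if $k=2$, and $N_1=Np^{\mu+1}$ otherwise. By \eqref{weightk}, the
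group $\Gamma_0(N_1)$ acts on $\Phi$ through $d\mapsto\varepsilon(d)d^{k-2}$.
Integrating the identity
$$a_\ell F(z)=\frac1\ell\sum_{j\bmod\ell}F\Big(\frac{z+j}\ell\Big)
+\varepsilon(\ell)\ell^{k-1}F(\ell z)$$
gives \eqref{hecke} with this character. Thus $\Phi$ is an eigensymbol of level
$N_1$, whose eigenvalues are those of $F$ modulo $\gp$.

Suppose that $a_\ell\equiv1+\ell$ for all primes $\ell\equiv1\bmod N'$; we may
assume $pN\mid N'$. By Chebotarev's theorem, $\bar\rho$ is then unipotent on the
Galois group of $\QQ(\mu_{N'})$. The invariants of this normal subgroup form a
nonzero stable subspace, hence the whole space. So $\bar\rho$ has abelian image,
which contradicts absolute irreducibility. Therefore $\Phi$ is not Eisenstein,
and Theorem \ref{uniform} applies for $q\geq q_0(N_1)$.
\end{proof}

\subsection{The case of an elliptic curve}

Let $F$ be the newform of an elliptic curve $E/\QQ$ of conductor $N$. Let
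$\Lambda$ be the lattice of periods of $2\pi iF(z)dz$ on $X_0(N)$. Define
$\omega^\pm>0$ by $\operatorname{Re}\Lambda=\ZZ\omega^+$ and
$\operatorname{Im}\Lambda=\ZZ\omega^-$, and normalize the symbols by
$$2\pi i\int_{\infty}^xF(z)\,dz=[x]^+\omega^++i\,[x]^-\omega^-\ .$$

\begin{cor}
Let $q\geq q_0(N)$, and let $p$ be any prime such that $E[p]$ is absolutely
irreducible.
\begin{enumerate}
\item The elements $\theta_q^+$ and $\theta_q^-$ are $p$-integral and are not
divisible by $p$.
\item Suppose that $p$ does not divide the order of $(\ZZ/q\ZZ)^*$, and fix a
prime of $\overline\QQ$ above $p$. For each sign there is a nontrivial character
$\chi$ modulo $q$, with $\chi(-1)=\pm1$, such that $\chi(\theta_q^\pm)$ is a
unit at that prime.
\end{enumerate}
\end{cor}

\begin{proof}
Choose a prime $\ell\equiv1\bmod N$ with $a_\ell\not\equiv1+\ell\bmod p$. As in
the proof of Lemma \ref{boundary}, $(a_\ell-1-\ell)[x]^\pm$ is a sum of
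differences $[y]^\pm-[x]^\pm$ with $y$ equivalent to $x$. It is thus an integer,
and $[x]^\pm$ is $p$-integral. By the choice of $\omega^\pm$, some such
difference equals $1$. Hence $\mu_p^\pm=0$.

By Theorem \ref{mazurtate}, the function $a\mapsto[a/q]^\pm$ is not constant
modulo $p$. This proves the first assertion. The second follows by Fourier
inversion on $(\ZZ/q\ZZ)^*$, since $[-x]^\pm=\pm[x]^\pm$.
\end{proof}

When $\chi$ is primitive, with Gauss sum $\tau(\chi)$, the number
$\chi(\theta_q^\pm)$ is $\tau(\chi)L(E,\bar\chi,1)$ divided by $\omega^+$ or by
$i\omega^-$. We do not claim that $\chi$ can be chosen primitive when $q$ is
composite.

\appendix
\section{Classical estimates}

\subsection{\texorpdfstring{Generators of $\Gamma_1(L)$}{Generators}}

\begin{lem}\label{generators}
The group $\Gamma_1(L)$ is generated by matrices whose entries are at most
$16L^4$ in absolute value.
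\end{lem}

\begin{proof}
A coset in $\Gamma_1(L)\backslash\Sl_2(\ZZ)$ is determined by its bottom row
$(c,d_0)$ modulo $L$. Take $1\leq c,d_0\leq L$. Let $j$ be the product of the
primes that divide $c$ and not $d_0$. Then $d=d_0+jL\leq2L^2$ is prime to $c$.
Complete $(c,d)$ to a matrix of determinant $1$ whose upper left entry lies
between $1$ and $c$. Its entries are at most $2L^2$. Represent the trivial coset
by the identity.

By Schreier's lemma, $\Gamma_1(L)$ is generated by elements $g\,s\,g'^{-1}$,
where $g$ and $g'$ are representatives and $s$ is $\smallmat{1&1\\0&1}$ or
$\smallmat{0&-1\\1&0}$. Their entries are at most $4(2L^2)^2$.
\end{proof}

\subsection{Products of primes in residue classes}

We use two standard theorems. The first is the large sieve
\cite[Theorem 7.13]{IK}:
$$\sum_{\substack{\chi\text{ primitive}\\ \text{of conductor}\ \leq Q}}
\Big|\sum_{m\leq Y}b_m\chi(m)\Big|^2\leq(Q^2+Y)\sum_{m\leq Y}|b_m|^2\ .$$
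The second is Linnik's theorem \cite[Chapter 18]{IK}: every invertible class
modulo $n\geq2$ contains a prime at most $n^{C}$, where $C$ is an effective
absolute constant. The next proof follows Linnik's use of the large sieve for
the least quadratic non-residue.

\begin{lem}\label{products}
Let $A\geq1$. There is an integer $h=h(A)$ such that the following holds when
$r$ is large enough in terms of $A$. Let $L\leq r^A$, and let $\cP$ be a set of
at least $r/(\log r)^2$ primes, all less than $r$ and prime to $L$. Then there
are a class $z\in(\ZZ/L\ZZ)^*$ and a set $\cE$ of at most $\sqrt r$ primes with
this property. If $n\leq r^A$ is prime to $L$ and has no prime factor in
$\cP\cup\cE$, then every class of $(\ZZ/n\ZZ)^*$ contains a product of $h$
distinct primes of $\cP$ that is congruent to $z$ modulo $L$.
\end{lem}

\begin{proof}
Put $g=\lceil4A\rceil$, $\eta=1/(8g)$ and $h=\lfloor2A/\eta\rfloor+1$. Choose
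disjoint subsets $\cP^{(1)},\dots,\cP^{(h)}$ of $\cP$, each with
$J=\lfloor\#\cP/h\rfloor$ elements, and put
$S_i(\chi)=\sum_{\ell\in\cP^{(i)}}\chi(\ell)$. Call a primitive character $\chi$
of conductor at most $r^{2A}$ \textsl{bad} if $|S_i(\chi)|>Jr^{-\eta}$ for
some $i$.

We have $S_i(\chi)^g=\sum_{m\leq r^g}b_m\chi(m)$, with $\sum b_m^2\leq g!\,J^g$.
The large sieve gives $\sum_\chi|S_i(\chi)|^{2g}\leq2r^gg!\,J^g$. So the number
of bad characters is at most
$$2h\,g!\,(r/J)^gr^{2g\eta}=O_A\big(r^{1/4}(\log r)^{2g}\big),$$
which is less than $\sqrt r$ for large $r$. For each bad character whose
conductor has a prime factor not dividing $L$, put one such prime in $\cE$.

Consider the $J^h$ products $\ell_1\cdots\ell_h$ with $\ell_i\in\cP^{(i)}$. Let
$z$ be a class modulo $L$ that contains at least $J^h/L$ of them. Let $n$ be as
in the statement, and let $y\in(\ZZ/Ln\ZZ)^*$ be congruent to $z$ modulo $L$.
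The number of these products in the class $y$ is
$$\frac1{\#(\ZZ/Ln\ZZ)^*}\sum_{\chi\bmod Ln}\bar\chi(y)\prod_{i=1}^hS_i(\chi)\ .$$
The characters that factor through $(\ZZ/L\ZZ)^*$ contribute at least
$J^h/(Ln)\geq J^hr^{-2A}$.

Any other character agrees on $\cP$ with a primitive character whose conductor
divides $Ln$ and has a prime factor not dividing $L$. All such prime factors
divide $n$, so none of them is in $\cE$, and this primitive character is not
bad. These characters therefore contribute at most $J^hr^{-h\eta}<J^hr^{-2A}$ in
absolute value. The number of products in the class $y$ is thus positive.
\end{proof}

\begin{cor}\label{existample}
Let $A\geq1$. There is an integer $h'(A)$ such that the following holds when $r$
is large enough in terms of $A$. If $2\leq L\leq r^A$ and $\cP$ is as in Lemma
\ref{products}, then some set of products of $h'(A)$ distinct primes of $\cP$ is
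ample for $L$.
\end{cor}

\begin{proof}
Put $A'=C(5A+3)$, where $C\geq1$ is the constant in Linnik's theorem, and put
$h'(A)=h(A')$. Apply Lemma \ref{products} with exponent $A'$ to get $z$ and
$\cE$. Let $\cC$ be the set of products of $h(A')$ distinct primes of $\cP$ that
are congruent to $z$ modulo $L$.

Let $n$ and $\delta$ be as in Definition \ref{ample}. Then $nL$ is prime to
$\delta$, and $0<|\delta|\leq r^{5A+1}$. So there is a prime $Q$ between $3r$
and $6r$ that does not divide $\delta$. By Linnik's theorem for the modulus
$Q|\delta|$, each nonzero class modulo $Q$ contains a prime $e\leq r^{A'}$ with
$nLe\equiv-1\bmod\delta$. This gives at least $3r$ distinct primes $e$. One of
them does not divide $L$ and does not belong to $\cP\cup\cE$.

For this $e$, the integer $\delta$ is a unit modulo $e$. Lemma \ref{products}
provides an element of $\cC$ congruent to $\delta$ modulo $e$. It is also
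congruent to $\delta$ modulo $L$, so it lies in $\delta+Le\ZZ$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
A.~Ash and G.~Stevens, Modular forms in characteristic $\ell$ and special values
of their $L$-functions, \emph{Duke Math. J.} \textbf{53} (1986), 849--868.

\bibitem{BPR}
D.~Bernardi and B.~Perrin-Riou, Symboles modulaires et produit de Petersson,
arXiv preprint, January 2020.

\bibitem{BBB}
S.~Bettin, J.~Bober, A.~Booker, B.~Conrey, M.~Lee, G.~Molteni, T.~Oliver,
D.~Platt and R.~Steiner, A conjectural extension of Hecke's converse theorem,
\emph{Ramanujan J.} \textbf{47} (2018), 659--684.

\bibitem{CN}
P.~Constantinescu and A.~C.~Nordentoft, Residual equidistribution of modular
symbols and cohomology classes for quotients of hyperbolic $n$-space,
\emph{Trans. Amer. Math. Soc.} \textbf{375} (2022).

\bibitem{GZ}
H.~Geng and S.~Zhai, On Greenberg's conjecture for elliptic curves,
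arXiv:2612.29268.

\bibitem{HY}
W.~He and X.~Yan, Cusp distribution and $\ell$-divisibility of cyclotomic
$L$-values, arXiv:2612.21606.

\bibitem{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc.
Colloquium Publications 53, 2004.

\bibitem{KS}
M.~Kim and H.-S.~Sun, Modular symbols and modular $L$-values with cyclotomic
twists, preprint.

\bibitem{LS}
J.~Lee and H.-S.~Sun, Dynamics of continued fractions and distribution of
modular symbols, arXiv:1902.06277.

\bibitem{manin}
Yu.~I.~Manin, Parabolic points and zeta functions of modular curves,
\emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{36} (1972), 19--66.

\bibitem{MT}
B.~Mazur and J.~Tate, Refined conjectures of the ``Birch and Swinnerton-Dyer
type'', \emph{Duke Math. J.} \textbf{54} (1987), 711--750.

\bibitem{mennicke}
J.~Mennicke, On Ihara's modular group, \emph{Invent. Math.} \textbf{4} (1967),
202--228.

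\bibitem{PW}
R.~Pollack and T.~Weston, Mazur--Tate elements of nonordinary modular forms,
\emph{Duke Math. J.} \textbf{156} (2011), 349--385.

\bibitem{ribet}
K.~Ribet, Congruence relations between modular forms, in \emph{Proceedings of
the International Congress of Mathematicians (Warsaw, 1983)}, 503--514.

\bibitem{serre}
J.-P.~Serre, Le probl\`eme des groupes de congruence pour $\Sl_2$,
\emph{Ann. of Math.} \textbf{92} (1970), 489--527.

\bibitem{trees}
J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{shimura}
G.~Shimura, On the periods of modular forms, \emph{Math. Ann.} \textbf{229}
(1977), 211--221.

\bibitem{stevens}
G.~Stevens, The cuspidal group and special values of $L$-functions,
\emph{Trans. Amer. Math. Soc.} \textbf{291} (1985), 519--550.

\end{thebibliography}

\end{document}
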